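\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{myclaim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mk}{\textsc{MinKnap}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\qedd}{\hfill $\blacksquare$}

\title{\textbf{On the split and Chv\'atal-Gomory closures \\ of the min-knapsack relaxation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural linear relaxation of the min-knapsack problem has unbounded integrality gap. We ask how many rounds of general-purpose cutting planes make it nearly tight. For split cuts, we show that a polylogarithmic number is enough: with $n$ items and arbitrary profits and costs, the gap is at most $1+\epsilon$ after $(\log (n/\epsilon))^{O(1)}$ rounds. This remains true when polylogarithmically many side constraints with polynomially bounded integer coefficients are added. We also show that $\Omega(\min\{n,\log(1/\epsilon)\})$ rounds can be necessary. For Chv\'atal-Gomory cuts we determine the whole trade-off. The worst-case gap after $t$ rounds is $\Theta(n/t)$ for $t\leq n$, and it then approaches $1$ at the rate $2^{-\Theta(t/n)}$ until $t$ is of order $n^2$. In particular, a single knapsack inequality can have Chv\'atal rank $\Omega(n^2)$, the largest order possible in the unit cube.
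\end{abstract}

\section{Introduction}

Given nonnegative costs $c$ and profits $p$, the min-knapsack problem (\mk) is the integer program
\begin{equation}\label{eq:mink}
\min c^T x \quad \hbox{ s.t. }\quad p^T x \geq 1, \; x \in \{0,1\}^n .
\end{equation}
It is NP-hard and has an FPTAS \cite{Lawler}, so its approximability is well understood.

Its linear relaxations are more delicate. They matter because a knapsack constraint is usually one row of a larger program, and inequalities derived from that row stay valid whatever the other rows are. The natural relaxation of \eqref{eq:mink} has unbounded integrality gap, even after a linear number of levels of the Lasserre hierarchy \cite{KLM}. Knapsack cover inequalities reduce the gap to $2$ \cite{Carr}, and they can be approximated by extended formulations of quasi-polynomial size \cite{BFHS,FHW}. A gap of $1+\epsilon$ can be reached with a disjunctive formulation tailored to the cost vector \cite{BM}.

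Faenza, Malinovi\'c, Mastrolilli and Svensson \cite{FMMS} looked for well-behaved families of inequalities that bring the gap below $2$. They proved that bounded pitch inequalities fail to do so, even together with knapsack covers. They also proved that the $t$-th Chv\'atal-Gomory (CG) closure of the natural relaxation can have gap $\Omega(\sqrt n)$ for every fixed $t$. This leaves open how quickly the two standard cutting-plane operators, the CG closure and the split closure, actually close the gap.

The general theory gives the following bounds. Every polytope in $[0,1]^n$ reaches its integer hull after $n$ rounds of split cuts \cite{Balas}, and some need all $n$ \cite{CL}. Outside the cube, Bhardwaj and Narayanan \cite{BN} recently bounded the split rank of pure integer programs by a polynomial in the encoding length. For CG cuts in the cube, the $O(n^2\log n)$ bound of Eisenbrand and Schulz \cite{ES} was recently improved to $O(n^2)$ by Del Pia \cite{DP}, matching the lower bound of Rothvo\ss{} and Sanit\`a \cite{RS}. For \mk, one round of split cuts gives gap at most $2$, because knapsack cover inequalities are split cuts. To our knowledge, no sublinear number of rounds was known to give a gap close to $1$.

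In this paper we show that $(\log (n/\epsilon))^{O(1)}$ rounds of split cuts bring the gap of every \mk{} instance down to $1+\epsilon$. This follows from a result about general $0/1$ programs with few rows. Suppose that a program has one arbitrary constraint and $m$ further constraints with integer coefficients bounded by $\Delta$. Then every valid inequality with integer coefficients bounded by $\Delta$ has split rank $((m+1)\log (n\Delta))^{O(1)}$; see Section \ref{sec:split}. Thus the number of variables enters only through its logarithm, and the size of the numbers in the arbitrary constraint does not enter at all. The main step is a rounding lemma, proved in Section \ref{sec:rounding}. It allows us to replace the integrality of $n$ variables by the integrality of logarithmically many linear forms, which are chosen adaptively. The result concerns the strength of the closures; it does not provide a small formulation or a separation algorithm.

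CG cuts turn out to be exponentially slower. The worst-case gap of the $t$-th CG closure lies between $(n-2)/(4t)$ and $1+n/t$, so it is unbounded for every $t=o(n)$. After linearly many rounds it approaches $1$ at the rate $2^{-\Theta(t/n)}$; see Sections \ref{sec:CG-upper}--\ref{sec:CG-lower}. It follows that the natural relaxation of a knapsack problem can have CG rank $\Omega(n^2)$. The polytopes of \cite{RS} are convex hulls of an integer knapsack polytope and one fractional point, whereas ours are given by a single inequality and the variable bounds. Finally, we show that $\Omega(\min\{n,\log(1/\epsilon)\})$ rounds of split cuts can be needed, already when $p=c$, and that our upper bound fails for two arbitrary constraints; see Section \ref{sec:split-lower}.

\section{Basics}\label{sec:basics}

We consider instances \eqref{eq:mink} with $p \in [0,1]^n$ and $c\geq 0$ rational, and with a finite, positive optimum. The \emph{natural relaxation} is $\{x\in[0,1]^n: p^Tx\geq 1\}$. The \emph{integrality gap} of a relaxation is the integer optimum divided by the minimum of $c^Tx$ over the relaxation. All polytopes are rational. We write $P_I=\conv(P\cap \Z^n)$, and $\chi^S$ for the characteristic vector of a set $S$.

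The \emph{CG closure} $P^{(1)}$ of a polytope $P$ consists of the points that satisfy $a^Tx\geq\lceil b\rceil$ whenever $a\in\Z^n$ and $a^Tx\geq b$ is valid for $P$. The \emph{split closure} is
$$P^{[1]}=\bigcap_{\pi\in\Z^n,\ \pi_0\in\Z}\conv\big(P\setminus\{x:\pi_0<\pi^Tx<\pi_0+1\}\big).$$
Their iterates are denoted by $P^{(t)}$ and $P^{[t]}$. Both are polytopes, both are monotone in $P$, and $P_I\subseteq P^{[t]}\subseteq P^{(t)}\subseteq P$. If $Q$ is a face of $P$, then
\begin{equation}\label{eq:face}
Q^{(t)}=P^{(t)}\cap Q \qquad\hbox{and}\qquad Q^{[t]}=P^{[t]}\cap Q .
\end{equation}
See \cite{CKS} and \cite[Chapter 5]{CCZ} for these facts.

Let $x\in P^{[t+1]}$ and $\pi\in\Z^n$, and suppose that $\pi^Tx$ has fractional part $f>0$. By definition and by convexity, there are $x^-,x^+\in P^{[t]}$ with
\begin{equation}\label{eq:step}
x=(1-f)x^-+fx^+,\qquad \pi^Tx^-=\lfloor\pi^Tx\rfloor,\qquad \pi^Tx^+=\lceil\pi^Tx\rceil .
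\end{equation}
We read \eqref{eq:step} as a random move away from $x$. Let $P\subseteq[0,1]^n$. A \emph{walk with budget $T$} from $x^0\in P^{[t+T]}$ is a random sequence $x^0,x^1,\dots$ of at most $T$ steps such that, given the past, $x^{j+1}$ takes finitely many values, has mean $x^j$, and lies in $P^{[t+T-j-1]}$. As long as the budget lasts, we can \emph{steer} the walk by choosing the vector $\pi$ for the next step. The last point of a walk has mean $x^0$, and a coordinate that reaches $0$ or $1$ never changes again.

We shall divide walks into phases and use the usual drift bound. If a potential moves by at least $\eta$ in expectation at each step of a phase, always in the same direction, and it can move by at most $L$ in that direction over the whole phase, then the phase has at most $L/\eta$ steps in expectation. This also holds when the phase may be cut short by the budget.

We need three classical results. The first is Dirichlet's theorem: for $\lambda\in\R^h$ and an integer $N\geq 1$, there are an integer $1\leq q\leq N^h$ and $\pi\in\Z^h$ with $\|q\lambda-\pi\|_\infty\leq 1/N$. The other two are as follows.

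\begin{theorem}[H\aa stad \cite{Hastad}]\label{thm:hastad}
Measure distances in $\R^h$ with an arbitrary inner product. For each $z\notin\Z^h$ there is $\pi\in\Z^h$ such that the distance from $z$ to $\{y:\pi^Ty\in\Z\}$ is at least $1/(7h^2)$ times the distance from $z$ to $\Z^h$.
\end{theorem}

\begin{theorem}[Universal barrier {\cite[Chapter 2]{NN}}, see also {\cite[Chapter 4]{Nesterov}}]\label{thm:barrier}
Every nonempty bounded open convex set $\Omega\subseteq\R^h$ carries a smooth function $\Psi$ with positive definite Hessian that has the following properties. Here $\|u\|_z=(u^T\nabla^2\Psi(z)u)^{1/2}$, and $\nu=O(h)$ does not depend on $\Omega$.
\begin{enumerate}[i)]
\item If $z\in\Omega$ and $\|u\|_z=\alpha<1$, then $z+u\in\Omega$ and
$$\Psi(z+u)\geq\Psi(z)+\nabla\Psi(z)^Tu+\alpha-\ln(1+\alpha).$$
\item If $z,z'\in\Omega$ and $0\leq\lambda<1$, then $\Psi(z+\lambda(z'-z))\leq\Psi(z)+\nu\ln\frac{1}{1-\lambda}$.
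\end{enumerate}
\end{theorem}

\section{Polylogarithmically many rounds of split cuts}\label{sec:split}

This section proves our main result.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $m\geq 0$ and $\Delta\geq 1$ be integers, and let
$$P=\{x\in[0,1]^n:\ p^Tx\geq\beta,\ Ax\geq b\},$$
where $p\in\Q^n$, $\beta\in\Q$ and $b\in\Q^m$ are arbitrary and $A\in\{-\Delta,\dots,\Delta\}^{m\times n}$. Set $d=\lceil (m+1)\log_2(n\Delta+1)\rceil$. There is $t=O(d^{10}\log d)$ such that every inequality $c^Tx\geq\gamma$ with $c\in\{-\Delta,\dots,\Delta\}^n$ that is valid for $P_I$ is valid for $P^{[t]}$.
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $P$ be as in Theorem \ref{thm:main}, with $P_I\neq\emptyset$, and let $0<\epsilon\leq 1/2$. For some $t=((m+1)\log(n\Delta/\epsilon))^{O(1)}$:
\begin{enumerate}[i)]
\item the integrality gap of $P^{[t]}$ is at most $1+\epsilon$ for every cost vector $c\geq0$;
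\item every point of $P^{[t]}$ is within $\ell_\infty$-distance $\epsilon$ of $P_I$.
\end{enumerate}
In particular, $(\log(n/\epsilon))^{O(1)}$ rounds of split cuts reduce the gap of the natural relaxation of any \mk{} instance to $1+\epsilon$.
\end{corollary}

We have not tried to optimize the exponent. From now on, fix the data of Theorem \ref{thm:main} and a valid inequality $c^Tx\geq \gamma$. Note that $d\geq2$ and $n\Delta+1\leq 2^d$.

A \emph{relation} is a vector $r\in\{0,\pm1\}^n$ with at most $d+1$ nonzero entries such that $Ar=0$ and $c^Tr=0$. The pair $(A\chi^S,c^T\chi^S)$ takes at most $(n\Delta+1)^{m+1}<2^{d+1}$ values as $S$ varies. By the pigeonhole principle, used as in \cite{ESh},
\begin{equation}\label{eq:pigeon}
\hbox{any $d+1$ indices contain the support of a nonzero relation.}
\end{equation}
For $U\subseteq[n]$, let $W_U$ be the real span of the relations supported in $U$. We call $F\subseteq U$ \emph{isolating in $U$} if some $j\in F$, called a \emph{witness}, has the following property: no relation $r$ supported in $U$ satisfies $\supp(r)\cap F=\{j\}$. In words, item $j$ cannot be imitated by a few items of $U\setminus F$. For $x\in[0,1]^n$, define
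$$s_i(x)=\min\{x_i,1-x_i\},\qquad s(x,F)=\sum_{i\in F}s_i(x),\qquad \omega=48d^5 .$$
We call $s(x,F)$ the \emph{mass} of $F$. It is a concave function of $x$.

\begin{lemma}\label{lem:round}
Let $U\subseteq[n]$ and $x\in[0,1]^n\cap(\Z^n+W_U)$. Suppose that $s(x,F)>\omega$ for every $F$ that is isolating in $U$. Then there is $X\in\{0,1\}^n$ with $AX=Ax$, $c^TX=c^Tx$ and $p^TX\geq p^Tx$.
\end{lemma}

The proof of Theorem \ref{thm:main} goes as follows. Once the coordinates outside $U$ are integral, the condition $x\in\Z^n+W_U$ asks for the integrality of at most $d$ linear forms. By Lemma \ref{lem:round}, the cheap points of $P$ at which all isolating sets have large mass therefore project to a low-dimensional convex set without integer points. A walk can be steered out of such a set quickly. It then either is no longer cheap, or has an isolating set of small mass. Such a set can be made integral quickly and removed from $U$, and by \eqref{eq:pigeon} this happens at most $d$ times.

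Section \ref{sec:rounding} proves Lemma \ref{lem:round}, Section \ref{sec:steering} shows how to steer the walk, and Section \ref{sec:together} completes the argument.

\subsection{Rounding along short relations}\label{sec:rounding}

Fix $U$, write $W=W_U$, and view $W$ as a subspace of $\R^U$. Let $B\subseteq U$ be an inclusion-wise maximal set that does not contain the support of a nonzero relation. By \eqref{eq:pigeon}, $|B|\leq d$. For each $i\in U\setminus B$ there is a relation $r^i$ supported in $B\cup\{i\}$ with $r^i_i=1$. Define a linear map $\phi:\R^U\to\R^B\subseteq\R^U$ by
$$\phi(e_i)=e_i\ \hbox{ for } i\in B,\qquad \phi(e_i)=e_i-r^i\ \hbox{ for } i\in U\setminus B .$$
Its matrix has entries in $\{0,\pm1\}$, and
\begin{equation}\label{eq:phi}
y-\phi(y)\in W\quad\hbox{for all }y\in\R^U .
\end{equation}
In particular $\phi(W)\subseteq W$. This subspace is spanned by images of relations, so it has a basis $g^1,\dots,g^k\in\Z^B$ with $k\leq d$ and $\|g^l\|_\infty\leq d+1$.

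\begin{myclaim}\label{cl:forms}
There is an integer $M=2^{O(d\log d)}$ such that, for each $U$, some matrix $\Pi\in\Z^{h\times n}$ with $0\leq h\leq d$ has the following properties. Its rows have $\ell_1$-norm at most $M$. If $x\in\R^n$ is integral outside $U$ and $\Pi x\in\Z^h$, then $x\in\Z^n+W_U$.
\end{myclaim}

\begin{proof}
The vectors of $\Z^B$ orthogonal to $g^1,\dots,g^k$ form a lattice of rank $h=|B|-k$. By Cramer's rule it contains $h$ independent vectors with entries bounded by $d!\,(d+1)^d$. Hence it has a basis with entries bounded by $d\cdot d!\,(d+1)^d$. Let $\Pi'$ have this basis as its rows. The kernel of $\Pi'$ is $\phi(W)$. The lattice consists of all the integer points of a subspace, so its basis extends to a basis of $\Z^B$, and $\Pi'\Z^B=\Z^h$.

Set $\Pi x=\Pi'\phi(x_U)$. The norm bound holds because $n\leq 2^d$. If $\Pi x\in\Z^h$, then $\phi(x_U)\in\Z^B+\phi(W)$, and \eqref{eq:phi} gives $x_U\in\Z^U+W$.
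\end{proof}

The next proof sets aside a few items, rounds all the others, and uses the reserved items to cancel the rounding error. This pattern is borrowed from the absorbing method of extremal combinatorics \cite{RRS}.

\medskip
\textbf{\emph{Proof of Lemma \ref{lem:round}.}}
The coordinates outside $U$ are integral and will not be changed, so we work in $\R^U$. It suffices to find $X\in\{0,1\}^U$ with $X-x\in W$ and $p^T(X-x)\geq0$. Write $s_i=s_i(x)$. The hypothesis says:
\begin{equation}\label{eq:robust}
\begin{array}{c}
\hbox{if $F\subseteq U$ has mass at most $\omega$ and $j\in F$, then some}\\
\hbox{relation $r$ supported in $U$ has $\supp(r)\cap F=\{j\}$.}
\end{array}
\end{equation}

\emph{Step 1: reduced profits.} By linear programming duality,
$$g:=\max\{p^Tv: v\in W,\ |v_i|\leq s_i\ \forall i\}=\min\Big\{\sum_i s_i|q_i| : q\in p+W^\perp\Big\}.$$
Let $v$ and $q$ be optimal. Then $q$ and $p$ agree as linear functions on $W$, and $q^Tv=g$. By Markov's inequality, $F_0=\{i:|q_i|>3g/\omega\}$ has mass at most $\omega/3$. (If $g=0$, its mass is $0$.)

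\emph{Step 2: switches.} For each $j\in B$ we choose $4d^2$ relations, called the \emph{switches} of $j$. Half of them have $r_j=1$ and half have $r_j=-1$. The \emph{body} of a switch of $j$ is $\supp(r)\setminus\{j\}$, which may be empty. We require all bodies to be pairwise disjoint and to avoid $B\cup F_0$. Their union $H$ has size at most $4d^4$.

The switches can be chosen one at a time. Apply \eqref{eq:robust} to the union of $B$, $F_0$ and the bodies chosen so far, which has mass at most $\omega/3+(d+4d^4)/2\leq\omega$, and change the sign of the relation if necessary.

For $i\in H$ in the body of the switch $r$, set $\bar y_i=0$ if $r_i=1$, and $\bar y_i=1$ if $r_i=-1$. If a vector agrees with $\bar y$ on $H$, then adding any subfamily of the switches to it keeps its $H$-coordinates in $\{0,1\}$.

\emph{Step 3: moving to the values $\bar y$.} Let $u_i=\bar y_i-x_i-v_i/2$ for $i\in H$, and $u_i=0$ otherwise. Then $\|u\|_\infty\leq1$. We claim that there is $v'$, vanishing on $H$, with $|v'_i|\leq s_i/4$ for all $i$ and $u+v'\in W$.

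If not, the separation theorem gives $\psi\in W^\perp$ with $\psi^Tu>N/4$, where $N=\sum_{i\notin H}s_i|\psi_i|$. The set $F=H\cup\{i\notin H:|\psi_i|>3N/\omega\}$ has mass at most $2d^4+\omega/3\leq\omega$. For $j\in H$, let $r$ be the relation given by \eqref{eq:robust}. From $\psi^Tr=0$ we get $|\psi_j|\leq 3dN/\omega$. Hence $\psi^Tu\leq 12d^5N/\omega=N/4$, a contradiction.

The point $y=x+v/2+u+v'$ lies in $[0,1]^U\cap(x+W)$ and agrees with $\bar y$ on $H$. Since $H$ avoids $F_0$,
\begin{equation}\label{eq:gain}
q^T(y-x)\geq\frac g2-\frac{3g|H|}{\omega}-\frac g4 .
\end{equation}

\emph{Step 4: rounding.} Choose a vertex of
$$\{y'\in[0,1]^U:\ y'_H=\bar y,\ \phi(y')=\phi(y)\}$$
that maximizes $q^Ty'$. It has at most $|B|\leq d$ fractional coordinates. Round each of them up if $q_i\geq0$, and down otherwise. We obtain $Y\in\{0,1\}^U$ with $Y_H=\bar y$, $q^TY\geq q^Ty$ and $\|\phi(y-Y)\|_\infty\leq d$.

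\emph{Step 5: cancelling the error.} Since $y-Y\in\Z^U+W$, we can write
$$\phi(y-Y)=z+\sum_{l=1}^k\lambda_lg^l\qquad\hbox{with } z\in\Z^B .$$
The $g^l$ are integral, so we may take $|\lambda_l|\leq1/2$. Then $\|z\|_\infty\leq d+d(d+1)/2\leq2d^2$, and $Y+z-y\in W$ by \eqref{eq:phi}.

For each $j\in B$, add to $Y+z$ exactly $|z_j|$ switches of $j$ whose $j$-th entry has sign opposite to $z_j$. The result $X$ satisfies $X-x\in W$. It agrees with $Y$ outside $H$ and is binary on $H$. By \eqref{eq:gain},
$$p^T(X-x)=q^T(X-x)\geq\frac g4-\frac{6g|H|}{\omega}\geq g\Big(\frac14-\frac1{2d}\Big)\geq0 .$$
\qedd

\subsection{Steering the walk}\label{sec:steering}

In the next two claims, $\Pi\in\Z^{h\times n}$ is any matrix with $h\leq d$ rows, each of $\ell_1$-norm at most $M$. Set $\Gamma=(4dM)^{d+1}$.

A polytope can come arbitrarily close to a subspace $\{y:\Pi y=\zeta\}$ without meeting it. The first claim shows that $2h$ rounds of split cuts remove such near misses. This is why Theorem \ref{thm:main} does not depend on the size of $p$. The repeated use of Dirichlet's theorem follows an idea of Frank and Tardos \cite{FT}.

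\begin{myclaim}\label{cl:snap}
Let $Q\subseteq[0,1]^n$ be a polytope, $\zeta\in\Z^h$ and $0<\delta<\Gamma^{-h}$. If $x\in Q^{[2h]}$ and $\|\Pi x-\zeta\|_\infty\leq\delta$, then some $y\in Q$ has $\Pi y=\zeta$ and $\|y-x\|_\infty\leq\Gamma^h\delta$.
\end{myclaim}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Let $N=4dM$, $L=N^d$ and $\eta=4dL\delta$. Then $\eta\leq\Gamma\delta<1$. If some point $y$ of $x+\eta(Q-x)\subseteq Q$ has $\Pi y=\zeta$, we are done. Otherwise, separating $\zeta$ from the image of this set gives $\lambda$ with $\|\lambda\|_\infty=1$ and
$$\lambda^T(\Pi x-\zeta)+\eta\,\lambda^T\Pi(y-x)>0\quad\hbox{for all }y\in Q.$$
Thus $\lambda^T\Pi(y-x)>-d\delta/\eta=-1/(4L)$ on $Q$.

By Dirichlet's theorem, there are an integer $1\leq q\leq L$ and $\pi\in\Z^h$ with $\|q\lambda-\pi\|_\infty\leq1/N$. Note that $\|\pi\|_\infty=q$. Put $\ell(y)=\pi^T(\Pi y-\zeta)$. For $y\in Q$,
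$$\ell(y)=q\lambda^T\Pi(y-x)+(\pi-q\lambda)^T\Pi(y-x)+\ell(x)>-\frac14-\frac{dM}{N}-dL\delta>-1 .$$
Hence $\ell\geq0$ is a CG cut for $Q$, and $Q'=\{y\in Q^{[1]}:\ell(y)=0\}$ is a face of $Q^{[1]}$.

We have $0\leq\ell(x)\leq dL\delta<1$. So there is $x'\in Q^{[2h-1]}$ with $\ell(x')=0$ and $\|x'-x\|_\infty\leq dL\delta$: take $x'=x$ if $\ell(x)=0$, and otherwise take the point $x^-$ of \eqref{eq:step} for the vector $\Pi^T\pi$. By \eqref{eq:face}, $x'\in (Q')^{[2h-2]}$. Moreover,
$$\|\Pi x'-\zeta\|_\infty\leq\delta+MdL\delta\leq\Gamma\delta/2.$$
Delete from $\Pi$ and $\zeta$ a row $j$ with $\pi_j\neq0$, and apply the induction hypothesis to $Q'$ and $x'$. We get $y\in Q'$ with $\|y-x'\|_\infty\leq\Gamma^h\delta/2$ that satisfies all the other equations of $\Pi y=\zeta$. The $j$-th equation follows from $\ell(y)=0$. Finally, $\|y-x\|_\infty\leq dL\delta+\Gamma^h\delta/2\leq\Gamma^h\delta$.
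\end{proof}

The second claim chooses each split from a small ellipsoid around the current point that contains no integer point. Ellipsoids of this kind are also used in \cite{BN} to bound split rank.

\begin{myclaim}\label{cl:escape}
Let $0<\delta<1$, and let $C\subseteq[0,1]^n$ be a convex set such that $\|\Pi y-\zeta\|_\infty>\delta$ for all $y\in C$ and $\zeta\in\Z^h$. A walk can be steered out of $C$ in $O(d^5\log(2M/\delta))$ expected steps.
\end{myclaim}

\begin{proof}
We may assume $C\neq\emptyset$, which forces $h\geq1$. The open set $\Omega=\Pi C+(-\delta,\delta)^h$ contains no integer point. Let $\Psi$ be given by Theorem \ref{thm:barrier}, and let $\alpha=1/(7d^2)$.

Suppose that the current point $x$ is in $C$, and let $z=\Pi x$. By Theorem \ref{thm:barrier}.i), $z$ has distance at least $1$ from $\Z^h$ in the norm $\|\cdot\|_z$. Take $\pi$ from Theorem \ref{thm:hastad} and apply \eqref{eq:step} to $\Pi^T\pi$. Then $\|\Pi x^\pm-z\|_z\geq\alpha$. Hence the segment $[x^-,x^+]$ contains two points $x\pm u$ with $\|\Pi u\|_z=\alpha$. Move to each of them with probability $1/2$. This is a legal step by convexity. It increases $\Psi(\Pi x)$ in expectation by at least $\alpha-\ln(1+\alpha)\geq\alpha^2/4$.

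It remains to bound the total increase. For $z,z'\in\Pi C$ we have $\|z'-z\|_\infty\leq M$, so $z'+\frac{\delta}{2M}(z'-z)\in\Omega$. Theorem \ref{thm:barrier}.ii) gives $\Psi(z')-\Psi(z)\leq\nu\ln(1+2M/\delta)$. The step that leaves $C$ adds at most $\nu\ln2$, because $z\pm2\Pi u\in\Omega$. So the expected number of steps is at most $4\alpha^{-2}\nu\ln(2+4M/\delta)$.
\end{proof}

\begin{myclaim}\label{cl:fix}
Let $F\subseteq[n]$. A walk that is currently at $x$ can be steered to a point that is integral on $F$ in at most $16(s(x,F)\ln n+2)$ expected steps.
\end{myclaim}

\begin{proof}
Let $\mathcal H(\xi)=-\xi\ln\xi-(1-\xi)\ln(1-\xi)$. Define $\Phi(x)=1+\sum_{i\in F}\mathcal H(x_i)$ if $x$ is not integral on $F$, and $\Phi(x)=0$ otherwise. We have $\mathcal H(\xi)=\mathcal H(1-\xi)$ and $\mathcal H(\xi)\leq\xi\ln(e/\xi)\leq\xi\ln n+1/n$. Hence $\Phi(x)\leq s(x,F)\ln n+2$, and it suffices to decrease $\Phi$ by $1/16$ in expectation at each step.

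After complementing variables, assume $x_i\leq1/2$ for all $i\in F$. By concavity, no step increases $\mathcal H(x_i)$ in expectation. If $0<s(x,F)<1/4$, apply \eqref{eq:step} with $\pi=\chi^F$. With probability at least $3/4$ we move to $x^-$, which vanishes on $F$. So $\Phi$ drops by at least $3/4$ in expectation.

Otherwise, pick greedily a set $J\subseteq F$ of nonzero coordinates with $1/4\leq\sum_{i\in J}x_i\leq3/4$, and apply \eqref{eq:step} with $\pi=\chi^J$. With probability at least $1/4$, all coordinates in $J$ become $0$. The tangent to $\mathcal H$ at $x_i$ lies above $\mathcal H$, and at $0$ it exceeds $\mathcal H$ by $-\ln(1-x_i)\geq x_i$. So the expected drop is at least $\frac14\sum_{i\in J}x_i\geq\frac1{16}$.
\end{proof}

\subsection{Bounding the number of rounds}\label{sec:together}

\textbf{\emph{Proof of Theorem \ref{thm:main}.}}
We may assume that $\gamma$ is an integer. We may also assume $\gamma\leq1+\max\{c^Tx:x\in[0,1]^n\}$, since for that value the conclusion already says that $P^{[t]}=\emptyset$. Set $\delta=\Gamma^{-d}/(4n\Delta)$. Then $\log(2M/\delta)=O(d^3\log d)$.

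We first describe how to steer a walk all of whose points lie in $P^{[2d]}$. We maintain a set $U$, initially $[n]$, such that the current point is integral outside $U$. Let $Q$ be the face of $P$ obtained by fixing the coordinates outside $U$ to their current values. The walk never leaves $Q$. Let $\Pi$ be the matrix given by Claim \ref{cl:forms} for $U$, and define the convex set
$$\begin{array}{ll}
C=\big\{y\in Q\cap P^{[2d]}: & c^Ty\leq\gamma-\tfrac12,\\[.5ex]
& s(y,F)\geq\omega+1\hbox{ for all $F$ isolating in $U$}\big\}.
\end{array}$$

This set satisfies the hypothesis of Claim \ref{cl:escape}. Indeed, suppose that $y\in C$ and $\|\Pi y-\zeta\|_\infty\leq\delta$ for some $\zeta\in\Z^h$. By \eqref{eq:face}, $y\in Q^{[2d]}$. Claim \ref{cl:snap} gives $y'\in Q$ with $\Pi y'=\zeta$ and $\|y'-y\|_\infty\leq1/(4n\Delta)$. Then $c^Ty'<\gamma$, all isolating sets have mass larger than $\omega$ at $y'$, and $y'\in\Z^n+W_U$ by Claim \ref{cl:forms}. Lemma \ref{lem:round} yields a binary $X$ with $AX=Ay'\geq b$, $p^TX\geq p^Ty'\geq\beta$ and $c^TX<\gamma$. This contradicts the validity of $c^Tx\geq\gamma$.

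The walk alternates between two phases.
\begin{enumerate}[A.]
\item Using Claim \ref{cl:escape}, move to a point $x\notin C$. If $c^Tx>\gamma-1/2$, stop.
\item Otherwise, some $F$ that is isolating in $U$ has $s(x,F)<\omega+1$. Using Claim \ref{cl:fix}, move to a point that is integral on $F$. Replace $U$ by $U\setminus F$, update $Q$, $\Pi$ and $C$, and return to phase A.
\end{enumerate}

Phase B is entered at most $d$ times. Suppose instead that it is entered with sets $F_l$ isolating in $U_l$, and witnesses $j_l$, for $l=1,\dots,d+1$. The $F_l$ are disjoint, so by \eqref{eq:pigeon} some nonzero relation $r$ is supported in $\{j_1,\dots,j_{d+1}\}$. Let $l$ be the smallest index with $r_{j_l}\neq0$. All later witnesses lie in $U_l\setminus F_l$. So $r$ is supported in $U_l$ and meets $F_l$ only in $j_l$, a contradiction.

In expectation, phase A takes $O(d^8\log d)$ steps and phase B takes $O(d^6)$ steps. Hence the expected length of the walk is at most some integer $\tau=O(d^9\log d)$, whatever the budget. Choose the budget $T=2\tau$. By Markov's inequality, with probability at least $1/2$ the walk stops before the budget is used up, at a point with $c^Tx>\gamma-1/2$.

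Let $D_t$ be the smallest nonnegative number such that $c^Tx\geq\gamma-1/2-D_t$ is valid for $P^{[t]}$. For $t\geq2d$, start the walk at any $x\in P^{[t+T]}$. Its last point has mean $x$ and lies in $P^{[t]}$, and with probability at least $1/2$ it has value above $\gamma-1/2$. Therefore $D_{t+T}\leq D_t/2$.

Since $D_{2d}\leq n\Delta+1/2<2^d$, we get $D_t<1/2$ for $t=2d+(d+1)T$. So $c^Tx>\gamma-1$ on $P^{[t]}$, and one more round gives $c^Tx\geq\gamma$. \qedd

\medskip
\textbf{\emph{Proof of Corollary \ref{cor:gap}.}}
Let $L=\lceil2n/\epsilon\rceil$, and take $t$ from Theorem \ref{thm:main} with $\max\{\Delta,L\}$ in place of $\Delta$. Let $x\in P^{[t]}$.

For i), scale $c$ so that the integer optimum is $1$, and set $\tilde c_i=\lceil L\min\{c_i,1\}\rceil$. The inequality $\tilde c^Ty\geq L$ is valid for $P_I$. Hence $L\leq\tilde c^Tx\leq Lc^Tx+n$, and $c^Tx\geq1-\epsilon/2\geq1/(1+\epsilon)$.

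For ii), suppose that $x$ has distance more than $\epsilon$ from $P_I$. Then some $u$ with $\|u\|_1=1$ satisfies $u^T(y-x)>\epsilon$ for all $y\in P_I$. With $\tilde c=\lfloor Lu\rfloor$ we get $\tilde c^T(y-x)>L\epsilon-n>0$ for all $y\in P_I$. This contradicts Theorem \ref{thm:main}. \qedd

\medskip
Replacing integer variables by a few integer linear forms has been studied in \cite{BHWZ,PSW}, where the forms are fixed in advance. Here they depend on $U$, and so on the history of the walk.

\section{Integrality gap for \mk{} after a given number of rounds}\label{sec:gaps}

Let $G(n,t)$ be the supremum, over \mk{} instances with $n$ items, of the integrality gap of the $t$-th CG closure of the natural relaxation. By \eqref{eq:face}, adding items of profit $0$ does not decrease the gap of either closure. In particular, $G$ is nondecreasing in $n$.

\begin{theorem}\label{thm:CG}
There is a constant $\kappa>0$ such that, for all sufficiently large $n$:
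\begin{enumerate}[i)]
\item $\frac{n-2}{4t}\leq G(n,t)\leq1+\frac nt$ for all $t\geq1$;
\item $G(n,t)\leq1+12\cdot2^{-t/(2n)}$ for all $t\geq5n$;
\item $G(n,t)\geq1+\kappa e^{-t/(\kappa n)}$ for all $t\leq\kappa n^2$.
\end{enumerate}
\end{theorem}

By iii) and the $O(n^2)$ bound of \cite{DP} for polytopes in $[0,1]^n$, the largest CG rank of the natural relaxation of an $n$-item instance is $\Theta(n^2)$.

\subsection{CG closures: upper bounds}\label{sec:CG-upper}

Let $P$ be the natural relaxation. The first claim adapts an induction from \cite{BFHW}. The second is the face argument of \cite{ES}, applied to one unit of the right-hand side at a time.

\begin{myclaim}\label{cl:rhs}
Let $a\in\Z^n_{\geq0}$ and $b\in\Z_{\geq0}$. If $a^Tx\geq b$ is valid for $P_I$, then it is valid for $P^{(b)}$.
\end{myclaim}

\begin{proof}
The case $b=0$ is trivial. Let $b\geq1$ and $x\in P^{(b-1)}$. The items outside $\supp(a)$ do not form a feasible solution, so $x_i>0$ for some $i\in\supp(a)$. The inequality $(a-e_i)^Ty\geq b-1$ is valid for $P_I$, and by induction it holds at $x$. Thus $a^Tx>b-1$ on $P^{(b-1)}$, and one more round suffices.
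\end{proof}

\begin{myclaim}\label{cl:chain}
Let $a_j^Tx\geq b_j$, for $j=0,\dots,N$, be inequalities with integer data that are valid for $P_I$. Suppose that the first is valid for $P^{(t)}$, and that on $[0,1]^n$ each $a_{j-1}^Tx\geq b_{j-1}$ implies $a_j^Tx\geq b_j-1$. Then the last is valid for $P^{(t+2n+2N)}$.
\end{myclaim}

\begin{proof}
We show by induction on $j+k$ that inequality $j$ holds on $P^{(t+2k+2j)}\cap E$ for every $k$-dimensional face $E$ of the cube. This is clear if $j=0$ or $k=0$. Otherwise let $Q=P^{(t+2k+2j-2)}\cap E$. By induction, $a_j^Tx\geq b_j-1$ holds on $Q$, and $a_j^Tx\geq b_j$ holds at the points of $Q$ on the relative boundary of $E$.

So the face of $Q$ on which $a_j^Tx=b_j-1$ lies in the relative interior of $E$. Some coordinate is strictly between $0$ and $1$ throughout this face, and its CG closure is therefore empty. By \eqref{eq:face}, $a_j^Tx>b_j-1$ on $Q^{(1)}$. Hence inequality $j$ holds on $Q^{(2)}=P^{(t+2k+2j)}\cap E$.
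\end{proof}

\textbf{\emph{Proof of the upper bounds in Theorem \ref{thm:CG}.}}
Scale $c$ so that the integer optimum is $1$.

For i), let $x\in P^{(t)}$, $\tau=t/(n+t)$, $S=\{i:x_i\geq\tau\}$ and $r=1-\sum_{i\in S}c_i$. If $r\leq0$, then $c^Tx\geq\tau$. Otherwise $\sum_{i\notin S}\lceil tc_i/r\rceil y_i\geq t$ is valid for $P_I$, so it holds at $x$ by Claim \ref{cl:rhs}. This gives
$$\frac tr\sum_{i\notin S}c_ix_i\geq t-n\tau=t\tau ,$$
and $c^Tx\geq\tau(1-r)+\tau r=\tau$. In both cases the gap is at most $1/\tau=1+n/t$.

For ii), let $c^k=\lceil2^knc\rceil$. The inequality $(c^k)^Tx\geq2^kn$ is valid for $P_I$. For $k=0$ it is valid for $P^{(n)}$, by Claim \ref{cl:rhs}. Since $c^{k+1}\geq2c^k-\mathbf 1$, on the cube it implies $(c^{k+1})^Tx\geq2^{k+1}n-n$. We can therefore pass from $k$ to $k+1$ by $n$ unit increases of the right-hand side. By Claim \ref{cl:chain}, $(c^k)^Tx\geq2^kn$ holds on $P^{((2k+3)n)}$, and so $c^Tx\geq1-2^{-k}$ there. For $k=\lfloor(t/n-3)/2\rfloor\geq1$, the gap is at most $1+2^{1-k}\leq1+12\cdot2^{-t/(2n)}$. \qedd

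\subsection{Profits that are hard to approximate}\label{sec:profits}

The remaining lower bounds use profits with no good simultaneous Diophantine approximation. The link between this property and CG rank is due to Rothvo\ss{} and Sanit\`a \cite{RS}, as is the idea of adding powers of two to a random vector. Lemmas \ref{lem:dioph} and \ref{lem:margin} are versions of their estimates, with short proofs of the statements we need. In the rest of the paper, $m$ is a size parameter and
$$\rho=2^{-12},\qquad \kappa_0=\rho/48,\qquad D=8^m .$$

\begin{lemma}\label{lem:dioph}
For each $m\geq15$ there is $\theta\in[1,2]^m$ with $D\theta\in\Z^m$ that has the following property. For every real $\mu\in[1/4,4^m]$, at least $m/2$ of the numbers $\mu\theta_j$ have distance at least $\rho$ from $\Z$.
\end{lemma}

\begin{proof}
Choose $\theta'\in[1,2]^m$ uniformly at random. For a fixed $\mu\geq1/4$, the number $\mu\theta'_j$ is within $2\rho$ of $\Z$ with probability at most $4\rho\lceil\mu\rceil/\mu\leq16\rho$. This happens for at least $m/2$ indices with probability at most $2^m(16\rho)^{m/2}=8^{-m}$. The interval $[1/4,4^m]$ contains at most $2^{14}4^m<8^m$ multiples of $\rho/4$, so some $\theta'$ avoids this event for all of them.

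Set $\theta=\lceil D\theta'\rceil/D$. Every $\mu$ in the interval is within $\rho/4$ of one of these multiples $\mu'$, and $|\mu\theta_j-\mu'\theta'_j|\leq2^{-m}+\rho/2\leq\rho$.
\end{proof}

Let $\ell$ be the smallest integer with $2^\ell>2mD$, and let
$$\bar w=(D\theta_1,\dots,D\theta_m,\,1,2,4,\dots,2^\ell).$$
Then $\|\bar w\|_1\leq10mD$. Let $w\in\Z^N$ consist of four copies of each entry of $\bar w$, so that $N=\Theta(m)$. For $a\in\Z^N_{\geq0}$, define
\begin{equation}\label{eq:f}
f_w(a)=\min\{a^TX:\ X\in\{0,1\}^N,\ w^TX\geq\|w\|_1/2\}.
\end{equation}

\begin{lemma}\label{lem:margin}
If $a\in\Z^N_{\geq0}$ and $\|a\|_1\leq2^m$, then $f_w(a)\leq\frac12\|a\|_1-\kappa_0\min\{m,\|a\|_1\}$.
\end{lemma}

\begin{proof}
Let $\bar a_j$ be the sum of the entries of $a$ over the four copies of $\bar w_j$. Let $g$ be the maximum of $\bar a^Tr$ over the integer vectors $r$ with $\|r\|_\infty\leq2$ and $\bar w^Tr=0$. For a maximizer $r$, choose $2-r_j$ of the four copies of each entry uniformly at random. The chosen set has weight $\|w\|_1/2$ and expected $a$-value $\|a\|_1/2-g/4$. Hence $f_w(a)\leq\|a\|_1/2-g/4$.

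Choose $\lambda\geq0$ so that the last entry of $e=\bar a-\lambda\bar w$ is $0$. Then $|e^Tr|\leq g$ for all $r$ as above. For an integer $0\leq v<2^{\ell+1}$, let $\bin(v)$ be its binary expansion, placed on the last $\ell+1$ coordinates, and let $\psi(v)=e^T\bin(v)$. Since $\psi(v)$ depends only on $v$ modulo $2^\ell$, the maximum of $|\psi|$ is attained at some $v<2^\ell$. Taking $r=2\bin(v)-\bin(2v)$ gives $2|\psi(v)|-|\psi(2v)|\leq g$, so $|\psi|\leq g$ everywhere.

For $I\subseteq[m]$, taking $r=\chi^I-\bin(\bar w^T\chi^I)$ now gives $|e^T\chi^I|\leq2g$. Summing the positive and the negative entries separately, in each of the two blocks of $e$, we obtain $\|e\|_1\leq6g$.

Let $\mu=\lambda D$, so that $\mu\leq2^m$. If $\mu\geq1/4$, Lemma \ref{lem:dioph} gives $\|e\|_1\geq\rho m/2$. If $\mu<1/4$, then $\mu\theta_j<1/2$ and so $|e_j|\geq\mu\theta_j$ for $j\leq m$. Hence $\|e\|_1\geq\lambda mD\geq\lambda\|\bar w\|_1/10$, and $\|a\|_1\leq\|e\|_1+\lambda\|\bar w\|_1\leq11\|e\|_1$. In both cases $g/4\geq\kappa_0\min\{m,\|a\|_1\}$.
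\end{proof}

\subsection{CG closures: lower bounds}\label{sec:CG-lower}

Let $w\in\Z^N$ be any positive vector, and define $f_w$ by \eqref{eq:f}. Let $V=\|w\|_1/2$ and $K=V/\eta$, where $0<\eta\leq1/2$ is rational. Consider the following instance with $N+2$ items:
\begin{equation}\label{eq:instance}
\begin{array}{ll}
\min & w^Tx+Vz\\
\hbox{s.t.} & w^Tx+Ky+Kz\geq K+V\\
& x\in\{0,1\}^N,\ y,z\in\{0,1\}.
\end{array}
\end{equation}
Dividing the constraint by $K+V$ puts it in the form \eqref{eq:mink}. As in \cite{FMMS}, a small fraction of a large item lets the relaxation cover the residual demand almost for free.

A feasible solution with $z=0$ has $y=1$ and $w^Tx\geq V$, so the integer optimum is at least $V$. For every $\xi\in[0,1]$, the point $v(\xi)=(\xi\mathbf1,1,\eta)$ lies in the natural relaxation $P$ and has cost $(2\xi+\eta)V$. The next claim is a survival argument in the style of \cite{CCH,RS}.

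\begin{myclaim}\label{cl:survive}
Let $0\leq\xi<\xi'\leq1$. Suppose that every $a\in\Z^N_{\geq0}$ with $f_w(a)>\xi'\|a\|_1$ satisfies $\|a\|_1\geq1/(\xi'-\xi)$. If $v(\xi)\in P^{(t)}$, then $v(\xi')\in P^{(t+1)}$.
\end{myclaim}

\begin{proof}
Only cuts with nonnegative coefficients matter. Indeed, let $Q$ be a polytope in the cube that is closed under increasing coordinates up to $1$. If $\alpha^Tv\geq b$ is valid for $Q$, then so is $(\alpha^+)^Tv\geq b+\|\alpha^-\|_1$, where $\alpha^\pm$ are the positive and negative parts of $\alpha$. On the cube, the cut of the second inequality implies the cut of the first. Hence $Q^{(1)}$ is again closed under increasing coordinates, and the argument applies to every $P^{(t)}$.

So let $a^Tx+a_yy+a_zz\geq b$ be valid for $P^{(t)}$, with nonnegative integer coefficients, and suppose that $v(\xi')$ violates its cut. The cut holds at the integer solutions with $y=1$ and $z=0$. Thus
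$$f_w(a)+a_y\geq\lceil b\rceil>\xi'\|a\|_1+a_y .$$
By hypothesis, $(\xi'-\xi)\|a\|_1\geq1$. The left-hand side of the inequality is at least $b$ at $v(\xi)$, so it is at least $b+1$ at $v(\xi')$. This is a contradiction.
\end{proof}

\textbf{\emph{Proof of the lower bounds in Theorem \ref{thm:CG}.}}
For i), take $N=n-2$ and $w=\mathbf1$. We may assume $t\leq N/4$. If $f_w(a)>0$, then $a$ has more than $N/2$ nonzero entries. So Claim \ref{cl:survive} applies with $\xi'=\xi+2/N$, and $v(2t/N)\in P^{(t)}$. Letting $\eta\to0$ gives $G(n,t)\geq N/(4t)$.

For iii), take $w$ from Section \ref{sec:profits}, with $m$ as large as possible subject to $N+2\leq n$. Then $m=\Theta(n)$. Let $\eta=\kappa_02^{-m}$ and, for $t\leq\kappa_0m^2/2$, let
$$\epsilon_t=\kappa_0\Big(1+\frac1{\kappa_0m}\Big)^{-t}\geq\kappa_0e^{-t/(\kappa_0m)}\geq\kappa_0e^{-m/2}\geq\eta .$$
We show by induction that $v(1/2-\epsilon_t)\in P^{(t)}$. For $t\geq 1$, Claim \ref{cl:survive} requires that $f_w(a)>(1/2-\epsilon_t)\|a\|_1$ imply
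$$\|a\|_1\geq\frac1{\epsilon_{t-1}-\epsilon_t}=\frac{\kappa_0m}{\epsilon_t}.$$
If $\|a\|_1>2^m$, this holds because $\kappa_0m/\epsilon_t\leq me^{m/2}\leq2^m$. Otherwise, Lemma \ref{lem:margin} gives $\epsilon_t\|a\|_1>\kappa_0\min\{m,\|a\|_1\}$. Since $\epsilon_t\leq\kappa_0$, the minimum must be $m$, as required.

The point $v(1/2-\epsilon_t)$ has cost at most $(1-\epsilon_t)V$, so the gap is at least $1+\epsilon_t$. \qedd

\subsection{Split closures when $p=c$}\label{sec:split-lower}

\begin{theorem}\label{thm:split-lower}
For every sufficiently large $m$ there is a \mk{} instance with $m$ items and $p=c$ whose $T$-th split closure, for $T=\lfloor\rho m/16\rfloor-1$, has integrality gap larger than $1+4^{-m}$. Hence $\Omega(\min\{n,\log(1/\epsilon)\})$ rounds of split cuts can be necessary for a gap of $1+\epsilon$.
\end{theorem}

\textbf{\emph{Proof.}}
Take $\theta$ from Lemma \ref{lem:dioph}. It has at most $2^m$ subset sums. So there is a rational $\beta\in[\|\theta\|_1/2,\|\theta\|_1/2+1]$ such that
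$$Q=\{x\in[0,1]^m:|\theta^Tx-\beta|\leq2^{-m-3}\}$$
contains no integer point. Our instance minimizes $\theta^Tx$ subject to $\theta^Tx\geq\beta-2^{-m-3}$. Its natural relaxation contains $Q$, and its integer optimum exceeds $\beta+2^{-m-3}$. Since $\beta\leq m+1$, it suffices to find $x\in Q^{[T]}$ with $\theta^Tx=\beta$.

Let $\sigma=4/(\rho m)$. For $k\leq T$, a \emph{$k$-state} is a point $x$ with $|\theta^Tx-\beta|\leq k4^{-m}$ in which at most $4k$ coordinates are $0$ or $1$ and all others, called \emph{free}, satisfy $|x_i-1/2|\leq(k+1)\sigma$. We have $(T+1)\sigma\leq1/4$, so all states lie in $Q$. The point with all coordinates equal to $\beta/\|\theta\|_1$ is a $0$-state. We show by downward induction on $k$ that every $k$-state lies in $Q^{[T-k]}$.

Let $x$ be a $k$-state with $k<T$, and let $R$ be its set of free coordinates. Then $|R|\geq3m/4$. Consider a strip $\pi_0<\pi^Ty<\pi_0+1$. We may assume that it contains $x$, because $x$ is also a $(k+1)$-state. By linear programming duality,
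$$\max\big\{\pi^Tv: v\in\R^R,\ \|v\|_\infty\leq\sigma,\ |\theta^Tv|\leq4^{-m}\big\}=\min_{\mu\in\R}\Big(4^{-m}|\mu|+\sigma\sum_{i\in R}|\pi_i-\mu\theta_i|\Big).$$
If this value is at least $1$, then for an optimal $v$ the points $x\pm v$ are $(k+1)$-states outside the strip, and we are done.

Otherwise, some $\mu$ has $|\mu|<4^m$ and $\sum_{i\in R}|\pi_i-\mu\theta_i|<\rho m/4$. Lemma \ref{lem:dioph} forces $|\mu|<1/4$. Each $i\in R$ with $\pi_i\neq0$ then contributes at least $1/2$ to the sum. Hence $R_0=\{i\in R:\pi_i=0\}$ has at least $m/2$ elements.

Choose $J\subseteq R\setminus R_0$ of size $\min\{4,|R\setminus R_0|\}$. For $y\in[0,1]^J$, let $x(y)$ be obtained from $x$ by replacing $x_J$ with $y$ and shifting all coordinates in $R_0$ by a common amount, so that $\theta^Tx(y)=\theta^Tx$. The shift is at most $16/m\leq\sigma$ in absolute value. Thus $x(y)$ is a $(k+1)$-state for binary $y$. Since $x(y)$ is affine in $y$, it lies in $Q^{[T-k-1]}$ for all $y\in[0,1]^J$.

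If $J=R\setminus R_0$, then $\pi^Tx(y)\in\Z$ for binary $y$, and $x$ is a convex combination of these points. If not, then $|J|=4$. In that case $x$ is the midpoint of the two points $x(y)$ with $y_i=x_i\pm\frac14\operatorname{sign}(\pi_i)$ for $i\in J$, and both satisfy $|\pi^T(x(y)-x)|\geq1$. Either way, $x$ is a convex combination of points of $Q^{[T-k-1]}$ outside the strip. \qedd

\medskip
The polytope $Q$ above has two constraints besides the bounds, contains no integer point, and survives $\Omega(m)$ rounds. So Theorem \ref{thm:main} cannot allow a second constraint with unrestricted coefficients. We do not know the best exponent in Corollary \ref{cor:gap}, nor whether for \mk{} the dependence on $n$ can be removed from its bound.

\begin{thebibliography}{99}

\bibitem{BHWZ} J.~Bader, R.~Hildebrand, R.~Weismantel, and R.~Zenklusen. Mixed integer reformulations of integer programs and the affine TU-dimension of a matrix. \emph{Math. Program.}, 169, 2018.

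\bibitem{Balas} E.~Balas. Disjunctive programming: properties of the convex hull of feasible points. \emph{Discrete Appl. Math.}, 89, 1998.

\bibitem{BFHS} A.~Bazzi, S.~Fiorini, S.~Huang, and O.~Svensson. Small extended formulation for knapsack cover inequalities from monotone circuits. In \emph{SODA}, 2017.

\bibitem{BFHW} Y.~Benchetrit, S.~Fiorini, T.~Huynh, and S.~Weltge. Characterizing polytopes in the 0/1-cube with bounded Chv\'atal-Gomory rank. \emph{Math. Oper. Res.}, 43, 2018.

\bibitem{BN} A.~Bhardwaj and V.~Narayanan. A polynomial bound on split rank. arXiv:2611.16231, 2026.

\bibitem{BM} D.~Bienstock and B.~McClosky. Tightening simple mixed-integer sets with guaranteed bounds. \emph{Math. Program.}, 133, 2012.

\bibitem{Carr} R.~D.~Carr, L.~K.~Fleischer, V.~J.~Leung, and C.~A.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

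\bibitem{CCH} V.~Chv\'atal, W.~Cook, and M.~Hartmann. On cutting-plane proofs in combinatorial optimization. \emph{Linear Algebra Appl.}, 114/115, 1989.

\bibitem{CCZ} M.~Conforti, G.~Cornu\'ejols, and G.~Zambelli. \emph{Integer Programming}. Springer, 2014.

\bibitem{CKS} W.~Cook, R.~Kannan, and A.~Schrijver. Chv\'atal closures for mixed integer programming problems. \emph{Math. Program.}, 47, 1990.

\bibitem{CL} G.~Cornu\'ejols and Y.~Li. On the rank of mixed 0,1 polyhedra. \emph{Math. Program.}, 91, 2002.

\bibitem{DP} A.~Del Pia. A quadratic upper bound on the Chv\'atal rank of polytopes in the 0/1-cube. arXiv:2609.32210, 2026.

\bibitem{ES} F.~Eisenbrand and A.~S.~Schulz. Bounds on the Chv\'atal rank of polytopes in the 0/1-cube. \emph{Combinatorica}, 23, 2003.

\bibitem{ESh} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.}, 34, 2006.

\bibitem{FMMS} Y.~Faenza, I.~Malinovi\'c, M.~Mastrolilli, and O.~Svensson. On bounded pitch inequalities for the min-knapsack polytope. arXiv:1801.08850, 2018.

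\bibitem{FHW} S.~Fiorini, T.~Huynh, and S.~Weltge. Strengthening convex relaxations of 0/1-sets using Boolean formulas. \emph{Math. Program.}, 190, 2021.

\bibitem{FT} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7, 1987.

\bibitem{Hastad} J.~H\aa stad. Dual vectors and lower bounds for the nearest lattice point problem. \emph{Combinatorica}, 8, 1988.

\bibitem{KLM} A.~Kurpisz, S.~Lepp\"anen, and M.~Mastrolilli. On the hardest problem formulations for the 0/1 Lasserre hierarchy. \emph{Math. Oper. Res.}, 42, 2017.

\bibitem{Lawler} E.~L.~Lawler. Fast approximation algorithms for knapsack problems. \emph{Math. Oper. Res.}, 4, 1979.

\bibitem{Nesterov} Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{NN} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.

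\bibitem{PSW} J.~Paat, M.~Schl\"oter, and R.~Weismantel. The integrality number of an integer program. \emph{Math. Program.}, 192, 2022.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15, 2006.

\bibitem{RS} T.~Rothvo\ss{} and L.~Sanit\`a. 0/1 polytopes with quadratic Chv\'atal rank. In \emph{IPCO}, 2013. arXiv:1204.4753.

\end{thebibliography}

\end{document}
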